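\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Adm}{{\rm Adm}}
\newcommand{\flag}{{\bf Fl}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\tW}{\tilde W}
\newcommand{\ov}{\overline}
\newcommand{\naive}{{\rm naive}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\can}{{\rm can}}
\newcommand{\fl}{{\rm fl}}

\begin{document}

\title{The canonical local model for $\Res_{F/F_0}\GL_d$:\\ a short proof}
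\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pappas and Rapoport proved that their canonical local model for
$\Res_{F/F_0}\GL_d$ is flat, that it is cut out by conditions on one lattice
at a time, and that its special fiber is the reduced admissible locus. We give
a short proof, for every parahoric level. It uses no earlier result on local
models or on admissible sets. Its only deep input is the classical theorem on
the singularities and intersections of affine Schubert varieties. The
combinatorial part comes down to sorting $d$ integers.

\medskip
\noindent{\sl 2020 Mathematics Subject Classification:} Primary 14G35, 11G18;
Secondary 14M15.
\end{abstract}

\section{Introduction}

The singularities of a PEL Shimura variety with parahoric level structure can
be read off from a projective scheme of lattice chains, its local model
\cite{RZ}. If the group is a restriction of scalars along a ramified extension,
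this scheme often fails to be flat. Pappas and Rapoport proposed two repairs.
In \cite{PR1} they imposed conditions on each lattice separately, and in
\cite{PR2} they took the image of a scheme of filtered lattice chains.
Theorem A of \cite{PR2} says that for $\GL_d$ both repairs give the flat closure
of the generic fiber, and it determines the special fiber. The purpose of this
note is to give a short proof of that theorem. We begin with its statement.

Fix a complete discretely valued field $F_0$ whose residue field is perfect,
and a totally ramified separable extension $F/F_0$ of degree $e$, with
uniformizer $\pi$ and Galois hull $K$. Number the embeddings
$\varphi_1,\ldots,\varphi_e:F\to K$ in any way, and put $a_l=\varphi_l(\pi)$.
Choose integers $0\leq r_l\leq d$, and let $r$ be their sum. The reflex field
$E\subset K$ is the fixed field of the automorphisms which preserve the
function $\varphi_l\mapsto r_l$. Its residue field is denoted by $k$.

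Let $v_1,\ldots,v_d$ be the standard basis of $F^d$. For $0\leq i<d$, let
$\Lambda_i$ be the $\cO_F$-lattice with basis
\[
(v^i_1,\ldots,v^i_d)=(\pi^{-1}v_1,\ldots,\pi^{-1}v_i,v_{i+1},\ldots,v_d).
\]
Fix a non-empty set $I\subset\{0,\ldots,d-1\}$. By the {\it transition maps} we
mean the inclusions among the $\Lambda_i$, $i\in I$, and the map
$\pi:\Lambda_{\max I}\to\Lambda_{\min I}$. Write
$\Lambda_{i,S}=\Lambda_i\otimes_{\cO_{F_0}}\cO_S$. A {\it subbundle} is a
submodule which is locally an $\cO_S$-direct summand.

The {\it naive local model} $M_I^\naive$ is the projective $\cO_E$-scheme which
classifies families of $\cO_F$-stable subbundles $\F_i\subset\Lambda_{i,S}$,
$i\in I$, of rank $r$, respected by the transition maps and satisfying
\begin{equation}\label{det}
\det(x\mid\F_i)=\prod_l\varphi_l(x)^{r_l}
\end{equation}
as polynomial functions of $x\in\cO_F$. The {\it splitting model} $\M_I$ is the
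projective $\cO_K$-scheme which classifies families of filtrations
$0=\F_i^0\subset\cdots\subset\F_i^e\subset\Lambda_{i,S}$ by $\cO_F$-stable
subbundles, again respected by the transition maps, such that
\begin{equation}\label{split}
{\rm rank}\,\F_i^l=r_1+\cdots+r_l,\qquad (\pi-a_l)\F_i^l\subset\F_i^{l-1}.
\end{equation}
Setting $\F_i=\F_i^e$ defines a morphism $\M_I\to M_I^\naive$. There are also
projections $p_i:M_I^\naive\to M_{\{i\}}^\naive$. We compare three closed
subschemes of $M_I^\naive$:
\begin{itemize}
\item $M_I^\fl$, the scheme-theoretic closure of the generic fiber;
\item $M_I^\can$, the scheme-theoretic image of $\M_I$ (the {\it canonical
local model});
\item $M_I^\loc=\bigcap_{i\in I}p_i^{-1}(M^\fl_{\{i\}})$, the scheme-theoretic
intersection introduced in \cite[\S 8]{PR1}.
\end{itemize}

The special fiber of $M_I^\naive$ embeds in the partial affine flag variety
$\flag_I=\GL_d(k((\Pi)))/P_I$, see \S\ref{flags}. The $P_I$-orbits $\cO_w$ in
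$\flag_I$ are indexed by $\tW_I\backslash\tW/\tW_I$, where $\tW$ is the extended
affine Weyl group and $\tW_I$ is the subgroup attached to $P_I$. Put
$\mu=\sum_l(1^{r_l},0^{d-r_l})$. Following \cite{KR}, let $\Adm_I(\mu)$ be the
set of double cosets of those $w\in\tW$ which satisfy $w\leq t_\lambda$ for some
permutation $\lambda$ of $\mu$.

\begin{thmA}[Pappas--Rapoport]
a) We have $M_I^\can=M_I^\fl=M_I^\loc$. The special fiber of this scheme is
reduced, and its irreducible components are normal and have rational
singularities.

\smallskip
b) Inside $\flag_I$ we have
\[
M_I^\can\otimes_{\cO_E}k=\bigcup_{w\in\Adm_I(\mu)}\cO_w .
\]
\end{thmA}

The proof in \cite{PR2} rests on four ingredients.
\begin{enumerate}
\item[(i)] The flatness of $\M_I$. It is obtained by writing $\M_I$ as a twisted
product of unramified local models, which are flat by G\"ortz \cite{G1}.
\item[(ii)] The case of one lattice, settled in \cite{PR1} by passing to
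nilpotent orbit closures.
\item[(iii)] The equality of the admissible and permissible sets, due to Haines
and Ng\^o \cite{HN} at Iwahori level and extended to all $I$ by G\"ortz
\cite{G2}.
\item[(iv)] The normality, rational singularities and Frobenius splitting of
affine Schubert varieties.
\end{enumerate}
We keep only (iv), stated as Theorem \ref{schubert}. It concerns the affine flag
variety over a field, and the assertion of Theorem A about components is an
instance of it. Ingredient (i) is unnecessary, because $M_I^\can$ lies between
$M_I^\fl$ and $M_I^\loc$ for an elementary reason. Ingredient (ii) is replaced
by a comparison of Hilbert polynomials.

The main saving is in (iii). View $w\in\tW$ as a permutation of $\Z$, and arrange
the entries of $\mu$ in the same order as the $d$ integers $b-w^{-1}(b)$. Call
the result $\lambda$. Each rank inequality needed for $w\leq t_\lambda$ is then
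a single one of the inequalities which express that $w$ is permissible
(Lemma \ref{sorting}). This works for all $I$ at once. It needs neither
galleries, nor a change of base alcove, nor the completion of a partial chain.
We have not found this computation in the literature.

Several ideas below are borrowed. The plan of showing that $M_I^\loc$ has
reduced special fiber and then lifting points is that of \cite{G1}, \cite{G2}
and \cite[\S 7]{PR2}, which are the closest earlier work. The diagonal lifts in
Lemma \ref{lift} are from \cite[\S 5]{G2}. Our $\lambda$ is the one that the
acute cones of \cite{HN} select. Lemma \ref{rank} is a form of the rank criterion
for the Bruhat order \cite[Theorem 8.3.7]{BB}, proved by Deodhar's induction
\cite{D}. Proposition \ref{one} uses the resolution of \cite{PR1} as in the
symplectic case of \cite[\S 12]{PR2}, together with a count of sections as in
Zhu \cite[\S 1.2]{Z1}.

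Much more general results are now available, with longer proofs. Special fibers
of local models for general groups are determined in \cite{Z2}, \cite{L},
\cite{HR} and \cite{FHLR}, and moduli descriptions of their v-sheaves are given
in \cite{LRVW}. Haines and He \cite{HH} showed, building on \cite{HN}, that
admissibility can always be tested vertex by vertex. Schremmer \cite{S}
recovered the theorem of Haines and Ng\^o from the quantum Bruhat graph; see
\cite{CFLP} for a related criterion in type $A$. Achar and Bourque \cite{AB}
treat global Schubert varieties for $\GL_d$ over ${\bf C}$ by means of
permissible alcoves and convolution. The present note is confined to
Theorem A. The further results of \cite{PR2}, on nearby cycles and on other
groups, are not considered.

\section{Notation}

Let $\cO$ be the ring of integers in the completed maximal unramified extension
of $K$. Its residue field $\kappa$ is an algebraic closure of $k$. For a scheme
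$Z$ over $\cO_E$, $\cO_K$ or $\cO$, we write $\ov Z$ for its fiber over $\kappa$.
The minimal polynomial of $\pi$ is $Q(T)=\prod_l(T-a_l)$. For an
$\cO_K$-algebra $R$ we identify $\cO_F\otimes_{\cO_{F_0}}R$ with $R[T]/(Q)$.

The entries of $\mu$ are $\mu_b=\#\{l: r_l\geq b\}$. Hence
\begin{equation}\label{dual}
\mu_1+\cdots+\mu_s=\sum_l\min(r_l,s)\qquad(0\leq s\leq d).
\end{equation}
The letter $\lambda$ always denotes a permutation of $\mu$, and $x_+$ means
$\max(x,0)$.

Over a $K$-scheme the $a_l$ differ by units, so $\F_i$ is the direct sum of the
eigenspaces of $\pi$. By (\ref{det}) these have ranks $r_1,\ldots,r_e$. The only
filtration satisfying (\ref{split}) is the one in which $\F_i^l$ is the sum of
the first $l$ eigenspaces. Therefore
\begin{equation}\label{generic}
\M_I\otimes_{\cO_K}K\ \simeq\ M_I^\naive\otimes_{\cO_E}K .
\end{equation}

\section{Affine flag varieties for $\GL_d$}\label{flags}

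In this section and the next we work over $\kappa$. In $\kappa((\Pi))^d$, with
standard basis $v_1,\ldots,v_d$, put $u_{b+md}=\Pi^{-m-1}v_b$ for $1\leq b\leq d$
and $m\in\Z$. For $i\in\Z$ let $\tL_i$ be the $\kappa[[\Pi]]$-lattice generated by
the $u_n$ with $n\leq i$. For $0\leq i<d$ it has the same basis as $\Lambda_i$,
with $\Pi$ in place of $\pi$.

The ind-scheme $\flag_I$ classifies increasing chains $(\cL_i)_{i\in I}$ of
$R[[\Pi]]$-lattices in $R((\Pi))^d$ with
$\cL_{\max I}\subset\Pi^{-1}\cL_{\min I}$, whose successive quotients are
locally free over $R$ of the same ranks as for $\tL_I=(\tL_i)_{i\in I}$. The
stabilizer of $\tL_I$ is $P_I$. It contains the Iwahori group $B$ of matrices in
$\GL_d(\kappa[[\Pi]])$ which are upper triangular modulo $\Pi$. The projection
$p_i:\flag_I\to\flag_{\{i\}}$ is a bundle of partial flags in
$\Pi^{-1}\cL_i/\cL_i$.

We regard $\tW$ as the group of permutations $w$ of $\Z$ with $w(n+d)=w(n)+d$,
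acting by $wu_n=u_{w(n)}$. For $\nu\in\Z^d$, the translation $t_\nu$ acts as
${\rm diag}(\Pi^{-\nu_1},\ldots,\Pi^{-\nu_d})$. We put
$\deg w=-{\rm val}(\det w)$. If $d\geq2$, the simple reflection $s_j$
interchanges $n$ and $n+1$ for all $n\equiv j\bmod d$.

By the Bruhat decomposition, every $B$-orbit in $\flag_I$ contains a point
$w\tL_I$. The reduced closure $X_w$ of $Bw\tL_I$ is called a {\it Schubert
variety}; it is the union of the orbits $Bx\tL_I$ with $x\leq w$. Consequently
\begin{equation}\label{adm}
\bigcup_{w\in\Adm_I(\mu)}\cO_w=P_I\cdot\bigcup_\lambda X_{t_\lambda}.
\end{equation}
Every $B$-stable integral projective subscheme of $\flag_I$ is a Schubert
variety, since it consists of finitely many orbits. If $y^{-1}(j)>y^{-1}(j+1)$,
then $s_jy<y$ and $s_jByB\subset ByB\cup Bs_jyB$, so that
\begin{equation}\label{tits}
X_{s_jy}\subset X_y,\qquad s_jX_y=X_y .
\end{equation}

\begin{thm}\label{schubert}
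a) Schubert varieties in $\flag_I$ are normal and have rational singularities.

b) A scheme-theoretic intersection of finitely many Schubert varieties in
$\flag_I$ is reduced.
\end{thm}

See \cite[Theorem 8]{F}, \cite{G1} and \cite[Theorems 0.3 and 8.4]{PR3}; the
Kac--Moody version goes back to \cite{M}. In positive characteristic these
sources show that the Schubert varieties contained in a given one are compatibly
Frobenius split. This gives b) by \cite[Proposition 1.2.1]{BK}, and the case of
characteristic zero follows by reduction modulo primes \cite[\S 1.6]{BK}.

\medskip

Since $Q\equiv T^e$ over $\kappa$, the standard bases identify
$\Lambda_i\otimes_{\cO_{F_0}}\kappa$ with $\Pi^{-e}\tL_i/\tL_i$, compatibly with
the transition maps. Taking the inverse image $\cL_i$ of $\F_i$ defines a closed
immersion $\ov M{}_I^\naive\hookrightarrow\flag_I$, which is defined over $k$.
(The lattices used in \cite{PR2} are $\Pi^e\cL_i$. Our normalization makes $\mu$
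appear without a central shift.) The $\F_i$ are respected by the transition maps
exactly when the $\cL_i$ form a chain, and all other conditions involve one
index at a time. So we have an equality of closed subschemes of $\flag_I$,
\begin{equation}\label{inter}
\ov M{}_I^\loc=\bigcap_{i\in I}p_i^{-1}\big(\ov M{}^\fl_{\{i\}}\big).
\end{equation}

\section{Permissible chains and the admissible set}

For $w\in\tW$ and $i\in\Z$, define $\nu^i(w)\in\Z^d$ by
$w\tL_i=t_{\nu^i(w)}\tL_i$. Its entries add up to $\deg w$. We call $w$
{\it permissible at $i$} if $\deg w=r$ and
\begin{equation}\label{perm}
\sum_{b\in S}\nu_b^i(w)\leq\mu_1+\cdots+\mu_{|S|}
\qquad\hbox{for all } S\subset\{1,\ldots,d\}.
\end{equation}

\begin{prop}\label{permadm}
If $w$ is permissible at every $i\in I$, then $w\tL_I\in X_{t_\lambda}$ for some
$\lambda$.
\end{prop}

The proposition is the combination of the next two lemmas. Both concern the
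numbers
\[
\rho_w(i,j)=\dim\,(w\tL_i+\tL_j)/\tL_j=\#\{n>j:\ w^{-1}(n)\leq i\}.
\]

\begin{lemma}\label{sorting}
Let $w\in\tW$ and put $\delta_b=b-w^{-1}(b)$ for $1\leq b\leq d$. Choose a
permutation $\lambda$ of $\mu$ such that $\delta_b>\delta_{b'}$ implies
$\lambda_b\geq\lambda_{b'}$. If $w$ is permissible at $i$, then
$\rho_w(i,j)\leq\rho_{t_\lambda}(i,j)$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
Put $N_b(x)=\lfloor(x-b)/d\rfloor$. For $x\leq x'$, the difference
$N_b(x')-N_b(x)$ counts the integers $n\equiv b\bmod d$ with $x<n\leq x'$. For
$n\equiv b$, the condition $w^{-1}(n)\leq i$ means $n\leq i+\delta_b$. Write
$\nu=\nu^i(w)$ and $c_b=N_b(i)-N_b(j)$. Then
\[
\nu_b+c_b=N_b(i+\delta_b)-N_b(j),\qquad \rho_w(i,j)=\sum_b(\nu_b+c_b)_+ .
\]
The second formula holds in particular for $t_\lambda$, with $\lambda$ in place
of $\nu$.

Let $S=\{b:\ i+\delta_b>j\}$. As $N_b$ is nondecreasing, $\nu_b+c_b\geq0$ for
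$b\in S$ and $\nu_b+c_b\leq0$ for $b\notin S$. By the choice of $\lambda$, the
$\lambda_b$ with $b\in S$ are the $|S|$ largest entries of $\mu$. So (\ref{perm})
gives
\[
\rho_w(i,j)=\sum_{b\in S}(\nu_b+c_b)\leq\sum_{b\in S}(\lambda_b+c_b)
\leq\rho_{t_\lambda}(i,j).\qedhere
\]
\end{proof}

\begin{lemma}\label{rank}
Let $x,y\in\tW$ have the same degree, and suppose that $\rho_x\leq\rho_y$ on
$I\times\Z$. Then $x\tL_I\in X_y$.
\end{lemma}

\begin{proof}
We use induction on the length of $y$. Suppose first that $y^{-1}$ is increasing,
so that $y(n)=n+c$ for some $c$. For $i\in I$ we get $\rho_x(i,i+c)=0$, that is,
$x\tL_i\subset y\tL_i$. The degrees agree, so $x\tL_I=y\tL_I$.

Otherwise $d\geq2$, and there is a $j$ with $y^{-1}(j)>y^{-1}(j+1)$. Put $s=s_j$,
and let $x'\in\{x,sx\}$ be the element with $x'^{-1}(j)<x'^{-1}(j+1)$. We claim
that $\rho_{x'}(i,n)\leq\rho_{sy}(i,n)$ for $i\in I$ and $n\in\Z$. For
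$n\not\equiv j$ this is the hypothesis, because $s\tL_n=\tL_n$. For $n\equiv j$,
every $w$ satisfies
\[
\rho_w(i,n)\geq\max\{\rho_w(i,n+1),\ \rho_w(i,n-1)-1\}.
\]
Equality holds for $w=x'$: the first term attains it if $x'^{-1}(n+1)>i$, and
otherwise $x'^{-1}(n)\leq i$ and the second term attains it. Since
$n\pm1\not\equiv j$, the claim follows from the previous case.

By induction $x'\tL_I\in X_{sy}$, and (\ref{tits}) gives $x\tL_I\in X_y$.
\end{proof}

\section{The splitting model for one lattice}

Throughout this section $I=\{i\}$, and we drop $i$ from the notation for the
filtration.

\begin{lemma}\label{smooth}
For any numbering of the embeddings, $\M_{\{i\}}$ is an iterated Grassmann bundle
over $\cO_K$. In particular it is smooth, with geometrically connected fibers.
\end{lemma}

\begin{proof}
Suppose that $\F^1,\ldots,\F^{l-1}$ have been chosen over $S$. Then $\F^{l-1}$ is
killed by $\prod_{j<l}(T-a_j)$. As $\Lambda_{i,S}$ is free over $\cO_S[T]/(Q)$,
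it follows that
\[
\F^{l-1}\subset\prod_{j\geq l}(T-a_j)\,\Lambda_{i,S}\subset(T-a_l)\Lambda_{i,S}.
\]
So the cokernel of $T-a_l$ on the vector bundle $\Lambda_{i,S}/\F^{l-1}$ is
$\Lambda_{i,S}/(T-a_l)\Lambda_{i,S}$, which is free of rank $d$. The kernel is
therefore a subbundle of rank $d$, and its formation commutes with base change.
To choose $\F^l$ is to choose a subbundle of rank $r_l$ in this kernel.
\end{proof}

\begin{prop}\label{one}
The scheme $\ov M{}^\fl_{\{i\}}$ is a Schubert variety in $\flag_{\{i\}}$, stable
under $P_{\{i\}}$. If it contains $w\tL_i$, then $w$ is permissible at $i$.
\end{prop}

\begin{proof}
The scheme $M=M^\fl_{\{i\}}\otimes_{\cO_E}\cO$ does not depend on the numbering of
the embeddings, so we may assume $r_1\geq\cdots\geq r_e$. The scheme
$\M=\M_{\{i\}}\otimes_{\cO_K}\cO$ is flat, so it maps to $M$. By (\ref{generic}),
this morphism $f:\M\to M$ is an isomorphism on the generic fibers
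$\M_\eta$ and $M_\eta$. Let $Y\subset\ov M$ be the reduced image of $\ov\M$. It is
irreducible by Lemma \ref{smooth}, and it is stable under $P_{\{i\}}$. Hence it
is a Schubert variety, and it is normal by Theorem \ref{schubert}.

We check that $\ov\M\to Y$ is birational. At every point of $\ov\M$ we have
$\F^l\subset\ker(\Pi^l\mid\F)$. So the locus $U\subset Y$ where this kernel has
dimension exactly $r_1+\cdots+r_l$, for all $l$, is open. The module
$\F=t_\mu\tL_i/\tL_i$ has these kernel dimensions, because $\mu$ is the partition
dual to $(r_l)$. Its kernels form a filtration as in (\ref{split}), so $U$ is not
empty. Over the reduced scheme $U$ the kernels are subbundles. They define a
section of $\ov\M\to Y$ over $U$, whose image contains every point above $U$.
Since $\ov\M$ is reduced, the map is an isomorphism over $U$.

It follows that $f_*\cO_{\ov\M}=\cO_Y$. Let $\cH$ be an ample line bundle on $M$.
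For large $n$,
\[
h^0(Y,\cH^n)=h^0(\ov\M,f^*\cH^n)\ \geq\ h^0(\M_\eta,f^*\cH^n)
=h^0(M_\eta,\cH^n)=h^0(\ov M,\cH^n).
\]
The inequality is semicontinuity on the flat scheme $\M$, and the last equality
holds because $M$ is flat. Thus the ideal sheaf of $Y$ in $\ov M$ has Hilbert
polynomial zero, and $\ov M=Y$.

Finally let $w\tL_i\in Y$, and put $\nu=\nu^i(w)$. Then
$\F=w\tL_i/\tL_i\simeq\bigoplus_b\kappa[\Pi]/(\Pi^{\nu_b})$ has dimension $r$ and
carries a filtration as in (\ref{split}). Let $N$ be the sum of the summands with
$b\in S$. The quotient $(N\cap\F^l)/(N\cap\F^{l-1})$ embeds in $\F^l/\F^{l-1}$. It
is killed by $\Pi$, and it can be generated by $|S|$ elements, being a
subquotient of $N$. So its dimension is at most $\min(r_l,|S|)$. Summing over $l$
and using (\ref{dual}), we obtain (\ref{perm}).
\end{proof}

\section{The canonical local model}

We return to an arbitrary set $I$ and an arbitrary numbering of the embeddings.

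\begin{lemma}\label{sandwich}
There are inclusions of closed subschemes
$M_I^\fl\subset M_I^\can\subset M_I^\loc$.
\end{lemma}

\begin{proof}
By (\ref{generic}), $M_I^\can$ contains the generic fiber of $M_I^\naive$, hence
also its closure. For $i\in I$, the morphism $\M_I\to M^\naive_{\{i\}}$ factors
through $\M_{\{i\}}$, which is flat over $\cO_E$ by Lemma \ref{smooth}. It
therefore factors through $M^\fl_{\{i\}}$. So $\M_I$ maps to $M_I^\loc$.
\end{proof}

\begin{lemma}\label{lift}
For every permutation $\lambda$ of $\mu$ we have
$X_{t_\lambda}\subset\ov M{}_I^\fl$.
\end{lemma}

\begin{proof}
An $\cO$-point of $M_I^\naive$ factors through $M_I^\fl$. So it is enough to lift
each point $gt_\lambda\tL_I$, $g\in B$, to an $\cO$-point of $M_I^\naive$.

Write $\lambda_b=\mu_{\sigma(b)}$ with $\sigma\in S_d$, and put
$J_b=\{l:\ r_l\geq\sigma(b)\}$. Then $|J_b|=\lambda_b$, and each $l$ belongs to
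exactly $r_l$ of the sets $J_b$. With $A=\cO[T]/(Q)$, set
\[
q_b=\prod_{l\notin J_b}(T-a_l),\qquad
\F_i=\bigoplus_{b=1}^d q_bA\,v_b^i\ \subset\ \Lambda_i\otimes_{\cO_{F_0}}\cO .
\]
The ideal $q_bA$ is an $\cO$-direct summand of $A$, and it is isomorphic to
$\cO[T]/\big(\prod_{l\in J_b}(T-a_l)\big)$. Hence $\F_i$ is a subbundle satisfying
(\ref{det}). The transition maps are diagonal in the bases $v_b^i$, so they
respect the $\F_i$. We have found an $\cO$-point of $M_I^\naive$. Its reduction is
$t_\lambda\tL_I$, since $q_b$ reduces to $\Pi^{e-\lambda_b}$.

Now lift $g$, coefficient by coefficient, to a matrix
$\tilde g\in\GL_d(\cO[[T]])$ which is upper triangular modulo $T$. It stabilizes
the $\cO[[T]]$-lattices defined like the $\Lambda_i$, with $T$ in place of $\pi$.
Since $\cO[[T]]/(Q)=A$, it induces $A$-linear automorphisms of the modules
$\Lambda_i\otimes_{\cO_{F_0}}\cO$ which commute with the transition maps. The
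point $(\tilde g\F_i)_i$ is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{one}, each $p_i^{-1}(\ov M{}^\fl_{\{i\}})$ is a flag bundle
over a Schubert variety. It is integral and $P_I$-stable, hence itself a Schubert
variety. By (\ref{inter}) and Theorem \ref{schubert} b), the scheme
$\ov M{}_I^\loc$ is reduced and $P_I$-stable.

Every $B$-orbit in $\ov M{}_I^\loc$ contains a point $w\tL_I$. By
Proposition \ref{one}, $w$ is permissible at all $i\in I$. By
Proposition \ref{permadm}, the orbit lies in some $X_{t_\lambda}$. Together with
Lemmas \ref{lift} and \ref{sandwich}, this gives
\begin{equation}\label{circle}
\ov M{}_I^\loc\ \subset\ \bigcup_\lambda X_{t_\lambda}\ \subset\
\ov M{}_I^\fl\ \subset\ \ov M{}_I^\loc .
\end{equation}
Give the union its reduced structure. As $\ov M{}_I^\loc$ is reduced, these are
inclusions of schemes, and so all of them are equalities.

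Let $\cJ$ be the ideal sheaf of $M_I^\fl$ in $M_I^\loc$, and let $\varpi$ be a
uniformizer of $\cO_E$. Since $M_I^\fl$ is flat, $\cJ/\varpi\cJ$ is the ideal
sheaf of the inclusion of the special fibers. It vanishes by (\ref{circle}). The
generic fibers agree, so $\cJ$ is killed by a power of $\varpi$. Hence $\cJ=0$,
and Lemma \ref{sandwich} gives $M_I^\fl=M_I^\can=M_I^\loc$.

The geometric special fiber is thus the reduced union of the $X_{t_\lambda}$. Its
components are Schubert varieties, so they are normal with rational singularities
by Theorem \ref{schubert} a). It is $P_I$-stable, so by (\ref{adm}) it is the
union of the $\cO_w$ with $w\in\Adm_I(\mu)$. The $X_{t_\lambda}$ and the $\cO_w$
are defined over the perfect field $k$, and all these assertions descend from
$\kappa$ to $k$.
\end{proof}

\begin{Remark}
If $e=1$, then $M^\naive_{\{i\}}$ is a Grassmannian, so $M_I^\loc=M_I^\naive$. The
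flatness theorem of \cite{G1}, which is an input in \cite{PR2}, is therefore a
special case of what has just been proved.
\end{Remark}

\end{document}
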